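\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\alph{enumi})}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ac}{\alpha_{\mathsf c}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\tr}{tr}

\title{A uniform gap between the critical parameters\\ of discrete and metric graph loop soups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

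\begin{abstract}
We show that the percolation threshold of the random walk loop soup exceeds the metric graph threshold $1/2$ by an amount that is bounded below uniformly over all transient vertex-transitive graphs of a given degree. No gap is valid for all degrees: there are Cayley graphs of cubic growth with thresholds arbitrarily close to $1/2$. The gap comes from an inequality between the connection probabilities of the two models, which also holds on many graphs without symmetries. In addition, we prove that the loop soup is infinitesimally sensitive to Bernoulli enhancement on every nonamenable graph of bounded degree.
\end{abstract}

\section{Introduction}

The random walk loop soup is a basic example of a percolation model with long-range dependence \cite{LJ,CS}. Its metric graph, or cable system, version is much better understood, because at intensity $1/2$ its clusters are the sign clusters of a Gaussian free field \cite{Lupu}. On transient transitive graphs this intensity is critical for the cable system \cite{DPR,CDL}. Since the cable soup contains the discrete one, the discrete threshold satisfies $\ac\ge1/2$, and one would like to know how far apart the two thresholds are.

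They agree on the half-plane \cite{LupuH}, whereas $\ac(\Z^d)\to\infty$ as $d\to\infty$ \cite{CS}. Betz, Drewitz, Klippel and M\"onch \cite{BDKM} proved that $\ac>1/2$ on $\Z^d$, $d\ge5$, and on regular trees of degree at least three; see also \cite{MS} for trees. Their proof on $\Z^d$ rests on a numerical bound for the Green function and needs a finite susceptibility. The question of Cai and Ding \cite{CDgap} about low dimensions is left open there and in \cite{Gao}.

We prove that the thresholds are separated \emph{uniformly}: $\ac\ge1/2+\varepsilon(\Delta)$ on every transient vertex-transitive graph of degree at most $\Delta$, in particular on $\Z^3$ and $\Z^4$. We also show that the dependence on $\Delta$ cannot be removed.

The proof exchanges the additional loops, one scale after the other, for a small part of the extra connectivity of the cable system. Comparing pivotal probabilities in this way goes back to Aizenman and Grimmett \cite{AG}, and doing so scale by scale is an idea from \cite{DGRSY,DGRS}. The use of the killed two-point function to produce pivotal edges comes from \cite{CDL}. The abundance of such edges on $\Z^d$ underlies \cite{CDcut,CDgap}. Our main estimate gives a rate of exchange which survives a slight thinning of the cable soup. For uniformity, it has to cover graphs that look high-dimensional up to an arbitrarily large scale and low-dimensional afterwards.

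Section~\ref{sec:MR} contains the definitions and results. Section~\ref{sec:int} reduces the comparison of the two soups to a pivotal estimate, which is proved in Section~\ref{sec:piv}. Section~\ref{sec:tr} deals with transitive graphs, and Section~\ref{sec:sens} with susceptibility and sensitivity.

\section{Models and results}\label{sec:MR}

Let $G=(V,E)$ be a connected transient graph of bounded degree, with graph distance $d$. We write $B(F,r)$ for the set of vertices within distance $r$ of $F$. Let $X$ be simple random walk, with laws $P_x$, transition probabilities $p_n$ and entrance times $H_F$. Put
\[
g(x,y):=\frac1{\deg y}\sum_{n\ge0}p_n(x,y),\qquad
\Gamma(n):=\sup_{x,y}\sum_{m\ge n}p_m(x,y).
\]
For finite $F$ and $x\in F$, let $e_F(x):=\deg(x)P_x(X\text{ never returns to }F)$ and $\capa F:=\sum_xe_F(x)$. Recall that $P_y(H_F<\infty)=\sum_xg(y,x)e_F(x)$. Also, $\capa F$ is the infimum of $\sum_{\{x,y\}\in E}(u(x)-u(y))^2$ over finitely supported $u$ with $u\ge1$ on $F$.

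The loop measure $\mu$ gives a rooted loop $(x_0,\dots,x_m=x_0)$ the mass $m^{-1}\prod_{i<m}(\deg x_i)^{-1}$ and then forgets the root. Under $\P_\alpha$, an edge is open if it is crossed by a loop of a Poisson process of intensity $\alpha\mu$. Let $\ac(G)$ be the percolation threshold, and $\alpha_\#(G)\le\ac(G)$ the threshold for finiteness of the expected cluster size.

The metric graph is obtained by replacing the edges by intervals (cables), which we take to have unit length. Let $\wt\P_\alpha$ be the law of its Brownian loop soup \cite{Lupu}, and $\wt\alpha_{\mathsf c}(G)$ the threshold. Connections are made by finite chains of intersecting loops. We use the following facts.
\begin{itemize}
\item The cable loops visiting at least two vertices, called fundamental, project to the discrete soup of the same intensity \cite{Lupu}.
\item At intensity $1/2$, the edges covered by the other loops dominate Bernoulli percolation with a parameter $q>0$ depending only on the maximal degree. This is observed in \cite{BDKM}. Indeed, for $x\in e$ consider the loops that visit $x$ and the midpoint of $e$, but no other vertex or midpoint. These classes are disjoint, their mass is positive and depends only on $\deg x$, and $e$ is covered when both of its classes are occupied.
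\item If $\sup_xg(x,x)<\infty$, all clusters are bounded under $\wt\P_{1/2}$; see \cite{Lupu} and \cite[Theorem~1.1, Lemma~3.4]{DPR}. If $G$ is quasi-transitive, then $\wt\alpha_{\mathsf c}(G)=1/2$ \cite{CDL}.
\end{itemize}

Our main result is the following.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item For every $\Delta$ there is $\varepsilon=\varepsilon(\Delta)>0$ such that, on every transient vertex-transitive graph of degree at most $\Delta$,
\begin{equation}\label{eq:dom}
\P_{1/2+\varepsilon}(A\lr A')\le\wt\P_{1/2}(A\lr A')\qquad\text{for all }A,A'\subseteq V,
\end{equation}
and $\ac(G)\ge\wt\alpha_{\mathsf c}(G)+\varepsilon=\frac12+\varepsilon$.
\item For every $\alpha>1/2$ there is a Cayley graph $G$ of cubic growth with $\ac(G)\le\alpha$. Thus the infimum of $\ac$ over all transient vertex-transitive graphs is $1/2$, and it is approached only as the degree tends to infinity.
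\end{enumerate}
\end{theorem}

Part a) follows from a criterion that involves no symmetry.

\begin{definition}\label{def:adm}
The graph $G$ is \emph{$C_0$-admissible} if its degrees are at most $C_0$ and there is $n_0\in\{1,2,4,\dots\}\cup\{\infty\}$ with
\begin{itemize}
\item[(A1)] $\Gamma(n)\le C_0n^{-2}$ for $1\le n\le n_0$.
\end{itemize}
If $n_0<\infty$, we also require $r_0\in\{1,2,4,\dots\}$ and a positive function $\Psi$ such that, for all $x,y\in V$ and $R\ge r\ge r_0$,
\begin{itemize}
\item[(A2)] $|B(x,r)|\le C_0|B(x,r/3)|$ and $C_0^{-1}(R/r)^{1/C_0}\le\Psi(R)/\Psi(r)\le C_0(R/r)^{C_0}$;
\item[(A3)] $\Psi(r)g(x,y)\ge1/C_0$ if $d(x,y)\le r$, and $\Psi(r)g(x,y)\le C_0$ if $d(x,y)\ge r$;
\item[(A4)] $n_0^2\le C_0\Psi(r_0)$ and $\Xi^2\,\Gamma(n_0)\Psi(r_0)\le C_0$, where $\Xi:=\sup_x\sum_{y\in B(x,2r_0)}g(x,y)$.
\end{itemize}
\end{definition}

In words, $G$ looks at least six-dimensional up to time $n_0$, it is regular above the spatial scale $r_0$, and (A4) says that the two regimes overlap.

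\begin{theorem}\label{thm:adm}
If $G$ is $C_0$-admissible, then \eqref{eq:dom} holds and $\ac(G)\ge1/2+\varepsilon$, where $\varepsilon>0$ depends only on $C_0$. In particular, $\varepsilon$ does not depend on $n_0$ or $r_0$.
\end{theorem}

\begin{remark}
Taking $n_0=\infty$, the theorem applies whenever $\sup_{x,y}p_n(x,y)=O(n^{-3})$. Taking $n_0=r_0=1$, it applies whenever $|B(x,r)|\asymp r^a$ and $g(x,y)\asymp(1+d(x,y))^{-\beta}$ with $a,\beta>0$, which includes fractal graphs. By the theorems of Gromov and Trofimov and the classical heat kernel bounds \cite[\S5, \S14]{Woess}, every transient quasi-transitive graph is of one of these two types.
\end{remark}

The theorem of \cite{BDKM} has two further aspects: it gives $\alpha_\#>1/2$, and on regular trees it gives sensitivity to Bernoulli enhancement. Both can be extended by short separate arguments.

\begin{theorem}\label{thm:sens}
\begin{enumerate}
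\item If $\sum_nn^2\sup_xp_n(x,x)<\infty$, then $\alpha_\#(G)>1/2$.
\item If $G$ is nonamenable, there is $c>0$ such that, for every $\delta\in(0,1]$, the union of the soup of intensity $\ac(G)-c\delta$ and an independent Bernoulli$(\delta)$ percolation percolates.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:sens} a) covers all transitive graphs of growth degree at least seven. We do not prove $\alpha_\#>1/2$ for growth degrees five and six, where \cite{BDKM} treats $\Z^5$ and $\Z^6$. On $\Z^3$ and $\Z^4$ one has $\alpha_\#=0$ \cite{CS}, so $\ac$ cannot be replaced by $\alpha_\#$ in Theorem~\ref{thm:main}. We also do not determine how fast the optimal $\varepsilon(\Delta)$ tends to zero.
\end{remark}

\section{Interpolation between the two loop soups}\label{sec:int}

In Sections~\ref{sec:int} and~\ref{sec:piv}, $G$ is $C_0$-admissible and the constants $c,C>0$ depend only on $C_0$. By (A1), $g\le C$.

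Start from the cable soup of intensity $1/2$. A loop whose set of visited vertices equals $B(v,4)$ for some $v$ chooses one such $v$ uniformly as its \emph{owner}. The numbers of loops owned by the vertices are independent Poisson variables with means in $[c,C]$. \emph{Block} each vertex independently with probability $s$, and delete the loops whose owner is blocked. Finally, add an independent Poisson process of discrete \emph{extra loops} with intensity measure at most $\mu$, each viewed as a union of closed cables. Call the resulting collection $\omega$. By Bayes' formula, the blocks are independent given $\omega$, and
\begin{equation}\label{eq:bayes}
\P(v\text{ is blocked}\mid\omega)\le Cs.
\end{equation}

We partition the discrete loops into classes and attach a number $\lambda$ to each.
\begin{itemize}
\item For dyadic $2\le n\le n_0$: the loops with length in $[n,2n)$, and $\lambda=1/n$.
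\item If $n_0<\infty$, for dyadic $r\ge r_0$: the loops with length at least $2n_0$ and diameter in $[r,2r)$, and $\lambda=\Psi(r)^{-1/2}$. For $r=r_0$ we allow all diameters below $2r_0$.
\end{itemize}
List the classes in this order as $\mathcal A_0,\mathcal A_1,\dots$, with numbers $\lambda_0,\lambda_1,\dots$. By (A2) and (A4),
\begin{equation}\label{eq:lambda}
\sum_{j\ge k}\lambda_j\le C\lambda_k,\qquad\lambda_0\le C.
\end{equation}

Let $A$ be finite, and let $A'$ be disjoint from $A$ with finite complement. Let $U$ and $W$ be the sets of vertices connected in $\omega$ to $A$ and to $A'$. Set
\[
\mathsf D:=\{U\cap W=\varnothing\},\quad N:=|W\cap B(U,8)|,\quad
M_k:=\mu(\ell\in\mathcal A_k:\ell\text{ visits }U\text{ and }W).
\]

\begin{proposition}[Pivotal estimate]\label{prop:piv}
There are $c_1,C_1>0$ such that $\E[M_k;\mathsf D]\le C_1\lambda_k\E[N;\mathsf D]$ whenever $s\le c_1\lambda_k$.
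\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:adm}]
Give the extra loops the intensity $t_k\mu$ on $\mathcal A_k$, and let $\Theta:=1-\P(\mathsf D)$. The event $\mathsf D$ involves finitely many blocks and a set of extra loops of finite mass. Russo's formula gives
\begin{equation}\label{eq:russo}
\partial_{t_k}\Theta=\E[M_k;\mathsf D],\qquad-\partial_s\Theta\ge c_2\E[N;\mathsf D].
\end{equation}
For the inequality, let $E_v$ be the event that $\mathsf D$ occurs and $B(v,4)$ meets both $U$ and $W$. On $E_v$, no loop of $\omega$ is owned by $v$, so $E_v$ still occurs after all loops owned by $v$ are removed. The latter event is independent of these loops, and if there is at least one of them, the block at $v$ is pivotal. Hence $-\partial_s\Theta\ge c\sum_v\P(E_v)\ge c_2\E[N;\mathsf D]$.

Put $s_k:=\delta\sum_{j\ge k}\lambda_j$ and $\varepsilon:=c_2\delta/C_1$, with $\delta$ a small constant. By \eqref{eq:lambda} we may assume $s_k\le c_1\lambda_k$ and $\varepsilon\le1$. Start with $s=s_0$ and all $t_k=\varepsilon$. For $k=0,1,\dots$, move $(s,t_k)$ linearly from $(s_k,\varepsilon)$ to $(s_{k+1},0)$. By \eqref{eq:russo} and Proposition~\ref{prop:piv}, $\Theta$ never decreases. It converges to $\wt\P_{1/2}(A\lr A')$.

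It remains to look at the initial model. Condition on the fundamental loops that are not deleted. By \eqref{eq:bayes} and \cite{LSS}, for small $\delta$ the edges of the deleted loops are dominated by Bernoulli$(q)$ percolation. The non-fundamental loops, which have no owner, independently supply such a percolation. So the initial model dominates the discrete soup of intensity $1/2+\varepsilon$, and \eqref{eq:dom} holds for our $A,A'$.

For finite $A$ and general $A'$, apply this to $A'\cup(V\setminus B(A,R))$ and let $R\to\infty$, using that the cable clusters are bounded. The case $A'=\varnothing$ shows that there is no percolation at intensity $1/2+\varepsilon$. Infinite $A$ follow by monotone convergence.
\end{proof}

\section{Proof of the pivotal estimate}\label{sec:piv}

Fix a possible value $S$ of $U$ on $\mathsf D$, and let $\bP:=\P(\,\cdot\mid U=S)$. Write
\[
S_j:=B(S,j),\qquad\bar S:=S_6,\qquad W^+:=B(W,10),
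\]
so that $N=|W\cap S_8|$. Let $\wt W$ be the set of points of the metric graph connected to $A'$ in $\omega$. A cable that meets $\wt W$ has an endpoint in $W$. The event $\{U=S\}$ depends only on the loops of $\omega$ that meet a closed cable incident to $S$. Therefore the conditioning affects neither the loops avoiding these cables nor the blocks outside $S_5$.

A \emph{crossing to $F\subseteq V$} is a path $(x_0,\dots,x_m)$ from $\bar S$ to $F\setminus\bar S$ whose inner vertices avoid $\bar S\cup F$. Its weight is $\prod_{0<i<m}(\deg x_i)^{-1}$. We will bound $M_k$ by weights of crossings, and these by $\bE N$.

\subsection{Exploration by free field clusters}

Let $D\subseteq V\setminus S_5$ be finite and $\kappa:D\to[0,\infty)$. For now both may depend on the blocks. Let $\wt D$ be the union of $D$ and the open cables incident to it. Take the cable loops contained in $\wt D$, deleted or not, and kill them at rate $\kappa(x)$ per unit of local time at $x$. The survivors form the loop soup $\mathcal L'$ of intensity $1/2$ for the Dirichlet form $\int(u')^2+\sum\kappa u^2$ on $\wt D$. Let $g'$ be its Green function, and $g'_K$ the Green function killed also on $K$. For $f:D\to[0,\infty)$ put
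\[
T_f(K):=\langle f,(g'-g'_K)f\rangle,
\]
where $\langle\cdot,\cdot\rangle$ is the scalar product of $\ell^2(D)$. This quantity increases with $K$.

We use the following results of Lupu \cite{Lupu}. If $K$ is compact with finitely many components, the clusters of the soup in $\wt D\setminus K$ are the sign clusters of a Gaussian free field $\varphi$ with covariance $g'_K$. Given the closed cluster $\mathcal C$ of a point and $\varphi|_{\mathcal C}$, the rest of $\varphi$ is a free field with covariance $g'_{K\cup\mathcal C}$. Moreover,
\begin{equation}\label{eq:arcsin}
\P(x\lr y)=\frac2\pi\arcsin\frac{g'_K(x,y)}{\sqrt{g'_K(x,x)g'_K(y,y)}}.
\end{equation}

\begin{lemma}\label{lem:expl}
There are a filtration $(\mathcal F_i)$, with the blocks $\mathcal F_0$-measurable, and a finite adapted sequence $\varnothing=K_0\subset K_1\subset\dots\subset K_I=K$ such that $W\cap D\subseteq K$ and $K_i\setminus K_{i-1}$ is the closed $\mathcal L'$-cluster of an $\mathcal F_{i-1}$-measurable point $b_i\in\wt W$. Put
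\[
u_i:=g'_{K_{i-1}}(\cdot,b_i)\big/\sqrt{g'_{K_{i-1}}(b_i,b_i)},
\]
with $u_i:=0$ and $K_i:=K$ for $i>I$. Then, for $f\ge0$, $\tau>0$ and $y\in D$,
\begin{align}
\bE\big[\min\{T_f(K_i)-T_f(K_{i-1}),\tau\}\mid\mathcal F_{i-1}\big]&\le3\sqrt\tau\,\langle f,u_i\rangle,\label{eq:T}\\
\bE\Big[\sum_iu_i(y)\Bigm|\mathcal F_0\Big]&\le\frac\pi2\sqrt{g'(y,y)}\,\bP(y\in K\mid\mathcal F_0).\label{eq:u}
\end{align}
\end{lemma}

\begin{proof}
Let $\mathcal F_0$ record everything except $\mathcal L'$. A loop of $\omega\setminus\mathcal L'$ that meets a cable of $\wt D$ contains one of its endpoints. So these loops cover either the whole cable or at most two segments attached to its endpoints. Call the vertices of $D$ and the inner ends of these segments \emph{ports}. There are finitely many.

Suppose that $K_{i-1}$ and the loops of $\mathcal L'$ in it have been revealed, with their owners. If a port outside $K_{i-1}$ is connected to $A'$ by the loops of $\omega$ known so far, take the first such port as $b_i$ and reveal its $\mathcal L'$-cluster. At each step the unrevealed loops form a soup in $\wt D\setminus K_i$. When the procedure stops, all ports known to be connected to $A'$ lie in $K$. An unrevealed loop avoids $K$. Hence, if it meets the known part of $\wt W$, it is confined to a segment or cable that is already covered. So the known part is all of $\wt W$, and $W\cap D\subseteq K$.

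Since $\arcsin x\ge x$, \eqref{eq:u} follows by summing \eqref{eq:arcsin} over $i$. The proof of \eqref{eq:T} is a variant of the capacity computations in \cite{LW,DW,DPR}. Condition on $\mathcal F_{i-1}$. Let $\varphi$ be the field off $K_{i-1}$, $Z:=\langle f,\varphi\rangle$, $\sigma^2:=\operatorname{Var}Z$ and $T:=T_f(K_i)-T_f(K_{i-1})$. Given the cluster of $b=b_i$ and the field on it, $Z$ is Gaussian with variance $\sigma^2-T$, and its mean is non-negative if $\varphi_b>0$. For $t>0$, the Cameron--Martin formula and symmetry give
\[
\P\big(\varphi_b>t\,g'_{K_{i-1}}f(b)\big)=\E\big[e^{-tZ-t^2\sigma^2/2};\varphi_b>0\big]\le\tfrac12\E\big[e^{-t^2T/2}\big].
\]
Thus $\E[1-e^{-t^2T/2}]\le\P(|\varphi_b|\le t\,g'_{K_{i-1}}f(b))\le t\langle f,u_i\rangle$. Take $t=\tau^{-1/2}$ and use $\min\{x,1\}\le3(1-e^{-x/2})$.
\end{proof}

The set $K$ may contain vertices outside $W$, because $\mathcal L'$ includes deleted loops. The next lemma bounds this error. Let $P'_y$ be the law of the walk that jumps from $x\in D$ to each neighbor in $D$ with probability $1/(\deg x+\kappa(x))$ and is killed otherwise.

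\begin{lemma}\label{lem:err}
If $D$ and $\kappa$ are deterministic, then for $y\in D$,
\[
\sqrt{g'(y,y)}\,\bP(y\in K)\le C\,\bP(d(y,W)\le1)+Cs\,\bE\big[P'_y(H_{W^+}<\infty)\big].
\]
\end{lemma}

\begin{proof}
Suppose that $y\in K$ and $d(y,W)\ge2$. Follow a chain of loops of $\mathcal L'$ from $y$ to some $b_i\in\wt W$. The first loop that meets $\wt W$ must be a deleted one, since otherwise it would be contained in $\wt W$. Its owner $v$ is blocked and $d(v,W)\le5$. The preceding loops avoid $\wt W$ and connect $y$ to a vertex $w\in B(v,5)\subseteq W^+$, where we allow $w=y$.

The set $\wt W$ is found by successively revealing the loops that touch its known part. So, given $\mathcal F_0$ and the loops meeting $\wt W$, the other loops of $\mathcal L'$ form a soup off the closure of $\wt W$. Let $g''$ be its Green function, which is determined by $\omega$. Using first \eqref{eq:arcsin} and then \eqref{eq:bayes}, we get
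\[
\bP(y\in K,\,d(y,W)\ge2)\le Cs\,\bE\Big[\sum_{w\in(W^+\setminus W)\cap D}\frac{g''(y,w)}{\sqrt{g''(y,y)g''(w,w)}};\ d(y,W)\ge2\Big].
\]
On this event $1/g''(y,y)\le\deg y+\kappa(y)$, while $1/g'(y,y)\ge1/g(y,y)+\kappa(y)$. Hence $g'(y,y)\le Cg''(y,y)$. Also $g''(y,w)\le g''(w,w)P'_y(H_w<H_W)$ and $g''(w,w)\le C$. Finally,
\[
\sum_{w\in W^+}P'_y(H_w<H_W)\le CP'_y(H_{W^+}<\infty),
\]
because from any vertex of $W^+$ the walk hits $W$ or dies within ten steps with probability at least $c$.
\end{proof}

\subsection{Short crossings}

Let $\mathsf X_n(F)$ be the total weight of the crossings to $F$ of length at most $n$.

\begin{lemma}\label{lem:short}
If $s\le1/(2n)$, then $\bE\,\mathsf X_n(F)\le Cn\,\bE N$ for $F\in\{W,W^+\}$.
\end{lemma}

\begin{proof}
Put $m:=n+10$. We first show that, for $y\in S_7\setminus\bar S$,
\begin{equation}\label{eq:mf}
\bE\big[P_y(H_W\le m,\ H_W<H_{\bar S})\big]\le Cn\,\bP(y\in W).
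\end{equation}
Let $D$ be the set of unblocked vertices of $S_{m+8}\setminus S_5$, let $\kappa=0$, and set $D^\circ:=\{x:B(x,1)\subseteq D\}$. No loop of $\mathcal L'$ is deleted, so $K$ lies in the closure of $\wt W$, and $K\cap V\subseteq W$ almost surely.

Fix a path $\pi$ from $y$ with at most $m$ steps that avoids $\bar S$. The events $\{\pi\cap W\ne\varnothing\}$ and $\{\pi\subseteq D^\circ\}$ are decreasing in the blocks outside $S_5$. The second has probability at least $(1-s)^{Cm}\ge c$. By Harris' inequality it therefore suffices to prove \eqref{eq:mf} with $V\setminus D^\circ$ in place of $\bar S$.

Call a vertex of $D$ \emph{$i$-free} if no closed cable incident to it meets $K_{i-1}$. Suppose that $H_W\le m$ and $H_W<H_{V\setminus D^\circ}$, and let $j\le m$ be the first time with $d(X_j,W)\le1$. Then $X_0,\dots,X_{j-1}$ are $i$-free for every $i$. Moreover, $X_j$ is within distance one of $W\cap D\subseteq K$, so $T_{\delta_{X_j}}(K)\ge c$. The indicator of our event is thus at most
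\[
C\sum_{j\le m}\sum_i\mathbf 1\{X_0,\dots,X_{j-1}\text{ are $i$-free},\ X_j\in D\}\big(T_{\delta_{X_j}}(K_i)-T_{\delta_{X_j}}(K_{i-1})\big).
\]
The last factor is bounded, so by \eqref{eq:T} its conditional mean is at most $Cu_i(X_j)$. The function $u_i$, extended by zero, is superharmonic at $i$-free vertices. Averaging over the walk therefore leaves at most $C(m+1)\bE\sum_iu_i(y)$, and \eqref{eq:u} gives \eqref{eq:mf}. Summing over $y$ yields $\bE\,\mathsf X_m(W)\le Cn\,\bE N$.

It remains to see that $\mathsf X_n(W^+)\le C(N+\mathsf X_m(W))$. Extend a crossing to $W^+$ by a fixed shortest path from its endpoint to $W$. If this path avoids $\bar S$, we obtain, injectively, a crossing to $W$ of comparable weight. Otherwise its last vertex in $\bar S$ lies in $W$ or starts a crossing to $W$ of length at most ten. This happens for at most $C(N+\mathsf X_{10}(W))$ endpoints. By reversal, the crossings with a given endpoint have total weight at most $C_0$.
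\end{proof}

\subsection{Crossings at large scales}

In this subsection $n_0<\infty$, $s\le1/(2n_0)$, and $r,\rho\ge r_0$ are dyadic. Let $F\subseteq B(x,r)$. By (A2), (A3) and the formula for hitting probabilities, $c\Psi(r)\le\capa B(x,r)\le C\Psi(r)$, and
\begin{equation}\label{eq:hit}
P_y(H_F<\infty)\ge\frac{c\capa F}{\Psi(r)}\ \text{ on }B(x,2r),\qquad
P_y(H_F<\infty)\le\frac{C\capa F}{\Psi(R)}\ \text{ if }d(y,F)\ge R\ge r.
\end{equation}
By (A2), the second bound is much smaller than the first when $R/r$ is large. We can thus fix an integer $L\ge8$ and $\gamma\in(0,1)$, depending only on $C_0$, such that
\begin{equation}\label{eq:esc}
\sum_{y\in F}\deg(y)P_y\big(X\text{ leaves }B(x,Lr)\text{ before returning to }F\big)\le2\capa F,
\end{equation}
and such that $\psi_{x,F}(y):=P_y(H_F<H_{V\setminus B(x,Lr)})$ satisfies
\begin{equation}\label{eq:psi}
\psi_{x,F}\ge\gamma\capa F/\Psi(r)\quad\text{and}\quad\psi_{x,B(x,r)}\ge\gamma\qquad\text{on }B(x,2r).
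\end{equation}
Note that $\psi_{x,F}$ is subharmonic off $F$.

Let $Z_r\subseteq V$ be a maximal set with pairwise distances at least $r$. By (A2), a ball of radius $jr$, $j\ge1$, contains at most $Cj^C$ of its points. For any $F\subseteq V$ write $c^r_F(z):=\capa(F\cap B(z,r))$. Replacing a test function by its maximum over balls of radius ten shows that
\begin{equation}\label{eq:plus}
c^r_{W^+}(z)\le C\sum_{z'\in Z_r:\,d(z,z')\le12r}c^r_W(z').
\end{equation}
Define the finite quantities
\[
Y_r:=\frac1{\Psi(r)}\sum_{z,z'\in Z_r}\Big(\frac\gamma2\Big)^{d(z,z')/r}c^r_{\bar S}(z)\,\bE\,c^r_W(z'),\qquad\Sigma_r:=\sum_{r_0\le\rho\le r}Y_\rho.
\]
Let $\mathsf C_r(F)$ be the total weight of the crossings to $F$ whose endpoints are at distance less than $4Lr$.

\begin{lemma}\label{lem:cross}
For $F\in\{W,W^+\}$ we have $\bE\,\mathsf C_r(F)\le C(n_0\bE N+\Sigma_r)$.
\end{lemma}

\begin{proof}
Suppose that the distance between the endpoints lies in $[2L\rho,4L\rho)$, with $r_0\le\rho\le r$. They belong to $B(z,\rho)$ and $B(z',\rho)$ for some $z,z'\in Z_\rho$ with $(2L-2)\rho\le d(z,z')\le(4L+2)\rho$. The crossing leaves $B(z,L\rho)$ without returning to $\bar S$, and then hits $F\cap B(z',\rho)$. By \eqref{eq:esc} and \eqref{eq:hit}, such crossings have weight at most $Cc^\rho_{\bar S}(z)c^\rho_F(z')/\Psi(\rho)$. By \eqref{eq:plus}, their expected total weight is at most $CY_\rho$.

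Now let the distance be less than $2Lr_0$. Lemma~\ref{lem:short} handles the lengths up to $n_0$. Longer crossings have weight at most $C\Gamma(n_0)$ for each pair of endpoints. For $F'\subseteq B(z,r_0)$, summing $1=\sum_xg(y,x)e_{F'}(x)$ over $y\in F'$ gives $|F'|\le\Xi\capa F'$. So the expected number of pairs is at most $C\Xi^2\Psi(r_0)Y_{r_0}$, and (A4) finishes the proof.
\end{proof}

The next lemma is the central step. We choose the killing $\kappa$ so that the error in Lemma~\ref{lem:err} is confined to a tube and can be absorbed.

\begin{lemma}\label{lem:cap}
There is $c_3>0$ such that $\Sigma_r\le C\Psi(r)^{1/2}\bE N$ whenever $s\le c_3\Psi(r)^{-1/2}$.
\end{lemma}

\begin{proof}
\emph{Step 1: the choice of $D$ and $\kappa$.} Fix $z,z'\in Z_r$ with $\eta:=c^r_{\bar S}(z)/\Psi(r)>0$, and let $j:=\lceil d(z,z')/r\rceil$. Choose $z=x_0,\dots,x_j=z'$ on a geodesic, with $d(z,x_i)=ir$ for $i<j$. Define
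\[
h_0:=\psi_{z,\bar S\cap B(z,r)},\qquad h_i:=\eta\gamma^i\psi_{x_i,B(x_i,r)}\quad(1\le i\le j),\qquad h:=\max_{0\le i\le j}h_i.
\]
The function $h$ is supported in $\Lambda:=\bigcup_iB(x_i,Lr)$. By \eqref{eq:psi} we have $h\le1$, and $h\ge a:=\eta\gamma^{j+1}$ on $B(z',r)$. Also, $h_{i-1}\ge h_i$ on $B(x_i,r)$ for $i\ge1$. Hence, at any $y\notin\bar S$, the first $h_i$ that attains the maximum is subharmonic at $y$. So $h$ is subharmonic off $\bar S$. On $D:=\{h>0\}\setminus\bar S$ put
\[
\kappa(y):=\frac1{h(y)}\sum_{x\sim y}(h(x)-h(y))\ge0,\qquad f(y):=\sum_{x\sim y,\ x\in\bar S}h(x).
\]
Then $(\deg y+\kappa(y))h(y)-\sum_{x\sim y,\,x\in D}h(x)=f(y)$, that is, $g'f=h$ on $D$.

\emph{Step 2: the capacity of $W$.} Let $F:=(W\cap B(z',r))\setminus\bar S\subseteq K$. The number $T_f(F)$ is the energy, including killing, of $(g'-g'_F)f$, and this function equals $h\ge a$ on $F$. Hence $a^2\capa F\le\min\{T_f(K),\tau\}$ with $\tau:=a^2\capa B(z',r)$. Since $\min\{\cdot,\tau\}$ is subadditive, \eqref{eq:T} and \eqref{eq:u} give
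\[
a\,\bE\capa F\le C\Psi(r)^{1/2}\sum_{y\in D}f(y)\sqrt{g'(y,y)}\,\bP(y\in K).
\]
Put $N_\Lambda:=|W\cap S_8\cap B(\Lambda,1)|$. The function $f$ is bounded and supported in $S_7\cap\Lambda$, and $c^r_W(z')\le\capa F+CN_\Lambda$. As $\Psi\ge c$, Lemma~\ref{lem:err} yields
\begin{equation}\label{eq:pair}
\eta\gamma^j\,\bE\,c^r_W(z')\le C\Psi(r)^{1/2}\,\bE[N_\Lambda+s\Phi],\qquad\Phi:=\sum_{y\in D}f(y)P'_y(H_{W^+}<\infty).
\end{equation}

\emph{Step 3: the error term.} Expand $\Phi$ as a sum over crossings to $W^+$ that stay in $D$ after their first vertex $x$. Each contributes $h(x)\prod(\deg+\kappa)^{-1}$, where the product runs over its inner vertices. Those with endpoints at distance less than $4Lr$ contribute at most $\mathsf C_{r,\Lambda}$, the part of $\mathsf C_r(W^+)$ coming from crossings that start in $\Lambda$.

Consider the other crossings that end in $B(w,r)$, for a given $w\in Z_r$. Let $O:=B(w,Lr)$ if $d(z,w)>(2L+1)r$, and $O:=B(w,(3L+1)r)$ otherwise. The outer vertex boundary of $O$ avoids $B(z,Lr)$, and the crossings start beyond this boundary. Split each one at its last vertex $p$ outside $O$. For given $p$, the initial parts sum to at most $g'f(p)=h(p)$. Since $h_0(p)=0$,
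\[
h(p)\le\eta\sum_{i\ge1:\,d(x_i,w)\le5Lr}\gamma^i.
\]
By reversal and \eqref{eq:esc}, the final parts, summed over $p$ as well, contribute at most $2c^r_{W^+}(w)$. With \eqref{eq:plus} we obtain
\begin{equation}\label{eq:flux}
\Phi\le\mathsf C_{r,\Lambda}+C\eta\sum_{i=1}^j\gamma^i\sum_{w\in Z_r:\,d(w,x_i)\le Cr}c^r_W(w).
\end{equation}

\emph{Step 4: summation.} Insert \eqref{eq:flux} into \eqref{eq:pair}, multiply by $2^{-j}$ and sum over $z,z'$. The left-hand side becomes at least $cY_r$. A vertex lies in $B(\Lambda,1)$ for at most $C(j+1)^C$ pairs with a given $j$. So the terms $2^{-j}N_\Lambda$ and $2^{-j}\mathsf C_{r,\Lambda}$ sum to at most $CN$ and $C\mathsf C_r(W^+)$.

In the last term, fix $z$ and $w$. Only boundedly many $i$ occur, and each satisfies $\gamma^i\le C\gamma^{d(z,w)/r}$. Only those $z'$ occur for which $jr\ge d(z,w)+d(w,z')-Cr$, so the sum of $2^{-j}$ over them is at most $C2^{-d(z,w)/r}$. This term therefore sums to at most $CY_r$ in expectation. By Lemma~\ref{lem:cross} and $sn_0\le1$,
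\[
Y_r\le C\Psi(r)^{1/2}(\bE N+s\Sigma_r).
\]
The same holds at each scale $\rho\le r$. Summing with the help of (A2) gives $\Sigma_r\le C\Psi(r)^{1/2}(\bE N+s\Sigma_r)$. For small $c_3$, the last term can be moved to the left.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:piv}]
Let $\ell\in\mathcal A_k$ visit $\bar S$ and $W$. If it avoids $\bar S\cap W$, it contains a crossing to $W$ and a reversed crossing with no step in common. The two complementary arcs intersect and cover $\ell$. So, up to reversal, $\ell$ consists of a crossing followed by a return path with at least half the length of $\ell$ or, at our choice, at least half its diameter. If $\ell$ visits $\bar S\cap W$, we regard all of $\ell$ as a return path from such a vertex to itself.

We claim that the random walk probabilities of these return paths between two given vertices sum to at most $C\lambda_k^2$. For the class with parameter $n$, the sum is at most $\Gamma(n/2)\le Cn^{-2}$. For a class with parameter $r\le2r_0$, it is at most $\Gamma(n_0)\le C/\Psi(r_0)$, by (A4) and $\Xi\ge c$. For $r\ge4r_0$ we use the diameter. The path then visits a vertex at distance at least $r/4$ from its endpoint, and (A3) gives the bound $C/\Psi(r)$.

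The mass of an unrooted loop is at most the product of its transition probabilities. For the two kinds of classes we thus have, respectively,
\[
M_k\le C\lambda_k^2\big(N+\mathsf X_{2n}(W)\big)\qquad\text{and}\qquad M_k\le C\lambda_k^2\big(N+\mathsf C_r(W)\big).
\]
In the first case apply Lemma~\ref{lem:short}. In the second apply Lemmas~\ref{lem:cross} and~\ref{lem:cap}, noting that $n_0\le C\Psi(r)^{1/2}$. For small $c_1$ both give $\bE M_k\le C\lambda_k\bE N$. Now average over $S$.
\end{proof}

\section{Analysis of transitive graphs}\label{sec:tr}

\subsection{Uniform admissibility}

Theorem~\ref{thm:main} a) follows from Theorem~\ref{thm:adm} and the next proposition.

\begin{proposition}
Every transient vertex-transitive graph of degree at most $\Delta$ is $C_0$-admissible, with $C_0$ depending only on $\Delta$.
\end{proposition}

\begin{proof}
Constants now depend only on $\Delta$. Let $v(r):=|B(x,r)|$. Fix a large constant $r_*$, and let $r_1\le\infty$ be the least integer $r\ge r_*$ with $v(r)\le r^{100}$. Then $v(r)\ge cr^{100}$ for $r\le r_1$.

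\emph{Step 1: volume growth.} Suppose that $r_1<\infty$. Tessera and Tointon \cite[Corollaries~1.4 and~2.4]{TT} show that $v(2r)\le Cv(r)$ for $r\ge r_1$. They also show that $G$ is $(1,r_1)$-quasi-isometric to a locally finite Cayley graph of a group with a nilpotent subgroup $H$ of index at most $C$. We deduce that
\begin{equation}\label{eq:vol}
c(R/r)^3\le v(R)/v(r)\le C(R/r)^C\qquad(R\ge r\ge r_1).
\end{equation}

Only the lower bound needs proof. Let $|\cdot|$ be the word norm of this Cayley graph. The subgroup $H$ is generated by elements of norm at most $C$. By transience, its Malcev completion (after factoring out torsion) has dimension at least three, so it maps onto $\mathbb R^3$ or onto the Heisenberg group. Hence there are subgroups $H=H_0\supset H_1\supset H_2\supset H_3$, homomorphisms $\chi_i:H_{i-1}\to\mathbb R$ with kernel $H_i$, and elements of $H_{i-1}\setminus H_i$ of norm at most $C$. Indeed, take three generators with independent images in the first case, and two such generators and their commutator in the second.

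For $r\ge C$, let $z_i$ maximize $|\chi_i|$ over the elements of $H_{i-1}$ of norm at most $r$. The $m^3$ products $z_1^{2a_1}z_2^{2a_2}z_3^{2a_3}$, $0\le a_i<m$, have norm at most $6mr$. If two of them, $u$ and $u'$, first differ in $a_i$, then $u^{-1}u'\in H_{i-1}$ and $|\chi_i(u^{-1}u')|\ge2|\chi_i(z_i)|$. So their distance exceeds $r$. Transferring these points to $G$ gives $v(Cmr)\ge m^3v(r)$ for $r\ge r_1$, and \eqref{eq:vol} follows.

\emph{Step 2: return probabilities.} Let $q_n$ be the kernel of the lazy walk. It is positive semi-definite, $g=(2\deg)^{-1}\sum_nq_n$, and $p_n(x,y)\le p_{2\lfloor n/2\rfloor}(x,x)\le2q_n(x,x)$. Put $\mathsf R(t):=\min\{r:v(r)\ge t\}$. Finite sets in a transitive graph satisfy $|\partial F|\ge c|F|/\mathsf R(2|F|)$ \cite{LMS}. By \cite[Theorem~2]{MP}, it follows that
\[
q_n(x,x)\le C/u\qquad\text{whenever}\quad n\ge C\int_1^u\mathsf R(t)^2\,\frac{\mathrm dt}t.
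\]
This gives $q_n(x,x)\le C(n^{-50}+r_1^{-100})$. If $r_1=\infty$, then (A1) holds with $n_0=\infty$ and we are done. Otherwise, for $u=v(r)$ and $r\ge r_1$, the integral is at most $Cr_1^2\log r_1+Cr^2$. Put $\Psi(r):=v(r)/r^2$. By \eqref{eq:vol},
\begin{equation}\label{eq:diag}
q_n(x,x)\le C/v(\sqrt n),\qquad\Gamma(n)\le C/\Psi(\sqrt n)\qquad(n\ge r_1^3).
\end{equation}
In particular $\Gamma(n)\le C(n^{-49}+r_1^{-97})$ for all $n\ge1$.

Let $r_0$ be the power of two in $[r_1^2,2r_1^2)$, and $n_0:=r_0^{10}$. Then (A1) and (A2) hold. So does (A4), because
\[
n_0^2\le Cr_1^{40}\le C\Psi(r_0),\quad\Xi\le r_0^2+v(2r_0)\Gamma(r_0^2)\le Cr_0^2,\quad\Gamma(n_0)\le\frac C{\Psi(r_0^5)}\le\frac C{r_0^4\Psi(r_0)}.
\]

\emph{Step 3: the Green function.} We use the Carne--Varopoulos bound in its operator form (see \cite[Section~13.2]{LP}),
\[
\sum_{x\in F,\,y\in F'}q_n(x,y)\le2\sqrt{|F||F'|}\,e^{-d(F,F')^2/(2n)}.
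\]
For $n\ge r_1^3$ and $R\ge4\sqrt n$, take $F=B(o,\sqrt n)$ and $F'=\{y:R-\sqrt n\le d(o,y)\le3R\}$. By transitivity, the displacement after $n$ steps lies in $[R,2R]$ with probability at most $2(v(3R)/v(\sqrt n))^{1/2}e^{-R^2/(8n)}$. Summing over dyadic multiples of $R$, it is at least $R$ with probability at most $Ce^{-cR^2/n}$. Since $q_n(x,y)\le q_n(x,x)$, we get $q_n(x,x)\ge c/v(\sqrt n)$. Splitting the walk at half time and using \eqref{eq:diag}, we also get
\[
q_n(x,y)\le Cv(\sqrt n)^{-1}e^{-cd(x,y)^2/n}\qquad(n\ge3r_1^3).
\]
Let $R=d(x,y)\ge r_0$. By \eqref{eq:vol}, these bounds sum to at most $C/\Psi(R)$. The times $n\le3r_1^3\le3R^{3/2}$ contribute at most $CR^{3/2}e^{-\sqrt R/6}\le C/\Psi(R)$, since $v(R)\le CR^C$. This is the upper bound in (A3).

For the lower bound, $(q_n(x,x)-q_n(x,y))^{1/2}$ is a pseudometric, and
\[
\sum_{y\sim x}\big(q_n(x,x)-q_n(x,y)\big)=2\deg(x)\big(q_n(x,x)-q_{n+1}(x,x)\big).
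\]
Thus $q_n(x,x)-q_n(x,y)\le2\Delta r^2(q_n(x,x)-q_{n+1}(x,x))$ when $d(x,y)\le r$. For $r\ge r_0$ and $m\ge r^2$ it follows that $\sum_{n\ge m}q_n(x,y)\ge(cm-Cr^2)/v(\sqrt m)$. Take $m$ to be a large constant multiple of $r^2$.
\end{proof}

\subsection{Cayley graphs with threshold close to $1/2$}

\begin{proof}[Proof of Theorem~\ref{thm:main} b)]
Fix $\alpha'\in(1/2,\alpha)$. By \cite[Theorem~1]{LupuH} there is $R$ such that the loops of diameter at most $R$ in the soup of intensity $\alpha'$ on $\Z^2$ percolate. Let $\mathfrak A$ be the set of possible traces of such loops; it is finite up to translation. Let $\mu_2(Q)\in(0,\infty)$ be the mass of the loops with trace $Q\in\mathfrak A$.

For $n\ge m$, let $G$ be the Cayley graph of $\Z^3\times\Z/n\Z$ with generators
\[
(0,j)\ \ (j\ne0),\qquad\pm(e_1,j),\ \pm(e_2,j)\ \ (0\le j<m),\qquad\pm(e_3,0).
\]
We use the continuous-time loop measure with unit jump rates, which induces $\mu$ \cite{LJ}. The $\Z^3$-coordinate of the walk, called the base, jumps with rates $m,m,1$ along the three axes. The last coordinate is shifted at planar jumps, and is resampled uniformly at the points of a Poisson process of rate $n$. Given a base loop, the shifts, and the outcomes of at least one resampling, exactly one initial value of the last coordinate closes the loop. Hence the soup on $G$ contains the loops obtained by decorating each loop of the base soup with independent shifts and resamplings, and discarding those with no resampling. If a base loop spends time $t>0$ at a vertex, its resamplings there hit each point of the fiber independently with probability $1-e^{-t}$.

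A planar step of the base has probability $m/(4m+2)\uparrow1/4$. So we can fix $m$ such that the mass $\mu^{(m)}(Q)$ of base loops with trace $Q\times\{0\}$ satisfies $\alpha\mu^{(m)}(Q)>\alpha'\mu_2(Q)$ for all $Q\in\mathfrak A$.

Go through $\mathfrak A$ in some order. For each $Q$, pick a base loop with this trace at random, if there is one. Accept $Q$ if the lift of this loop visits at least $\sqrt n$ points above each vertex of $Q$, and meets the lifts of all previously accepted traces that share a vertex with $Q$. There are boundedly many of those. As $n\to\infty$, the conditional probability of acceptance therefore tends to $1-e^{-\alpha\mu^{(m)}(Q)}$, uniformly in $Q$ and in the past. For large $n$ it exceeds $1-e^{-\alpha'\mu_2(Q)}$. The accepted traces then percolate, and so do their lifts.
\end{proof}

\section{Susceptibility and sensitivity}\label{sec:sens}

In this section constants may depend on $G$.

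\begin{proof}[Proof of Theorem~\ref{thm:sens}]
\emph{Part a).} Kill the loops of the cable soup of intensity $1/2$ at a constant rate $\kappa\le1$ at all vertices. By \eqref{eq:arcsin}, the clusters of the survivors contain on average at most $\chi_0:=C/\kappa$ vertices. The killed fundamental loops form an independent Poisson process with intensity at most $\kappa|\ell|\mu(\ell)$, where $|\ell|$ is the length.

Fix $n$. For small $\kappa$, by \cite{LSS}, the edges of the killed loops of length at most $n$ are dominated by the Bernoulli percolation supplied by the surviving non-fundamental loops. So the discrete soup of intensity $1/2+\varepsilon$ is dominated by the edges covered by the survivors together with independent added loops of intensity $\nu(\ell):=(\kappa|\ell|\mathbf 1_{|\ell|>n}+\varepsilon)\mu(\ell)$. We have
\[
\zeta:=\sup_x\sum_{\ell\ni x}|\ell|\nu(\ell)\le\kappa\sum_{m>n}m^2\sup_xp_m(x,x)+C\varepsilon.
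\]
Choosing $n$, then $\kappa$, then $\varepsilon$, we arrange that $\chi_0\zeta\le1/2$. Every connection is made by distinct clusters of survivors joined by distinct added loops. By the BK inequality, the expected cluster size is at most $\chi_0\sum_{k\ge0}(\chi_0\zeta)^k<\infty$.

\emph{Part b).} By nonamenability, $g$ is a bounded operator on $\ell^2(V)$ and $1/2\le\ac<\infty$. Let $\Theta(\alpha,\delta)$ be the probability that the enhanced discrete soup connects a vertex $o$ to a set $A'\not\ni o$ with finite complement. Define $U,W,\mathsf D$ as before, and let $\partial U$ be the outer vertex boundary of $U$. Then
\[
\partial_\delta\Theta\ge\E[|W\cap\partial U|;\mathsf D],\qquad\partial_\alpha\Theta=\E[\mu(\ell\text{ visits }U\text{ and }W);\mathsf D].
\]
Write $g_F$ for the Green function killed on $F$, and $|_U$ for restriction to $U\times U$. By the Schur complement formula, $T:=(g_W|_U)^{-1}-(g|_U)^{-1}$ is the positive semi-definite matrix
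\[
T(x,x')=\sum_{y\sim x,\ y'\sim x'}(g_U-g_{U\cup W})(y,y').
\]
The determinant formula for the loop measure \cite[Chapter~4]{LJ} gives
\[
\mu(\ell\text{ visits }U\text{ and }W)=\log\det(I+g|_UT)\le\|g\|\tr T\le C\sum_{y\in\partial U}(g_U-g_{U\cup W})(y,y).
\]

Condition on $U=S$; the configuration off $S$ is then unconditioned. The summand for $y$ is always at most $C$. If $y\notin W$, it is at most $C\beta(W)$, where $\beta(W):=\log(g_S(y,y)/g_{S\cup W}(y,y))$ is the mass of the loops through $y$ that avoid $S$ and visit $W$. Let $W'$ be defined like $W$, but without the loops through $y$. Then $y\notin W$ exactly when $y\notin W'$ and none of these loops visits $W'$, and in that case $W=W'$. Hence
\[
\bE[\alpha\beta(W);y\notin W]=\bE\big[\alpha\beta(W')e^{-\alpha\beta(W')};y\notin W'\big]\le\bE\big[1-e^{-\alpha\beta(W')};y\notin W'\big]\le\bP(y\in W).
\]
So $\partial_\alpha\Theta\le C\partial_\delta\Theta$ for $\alpha\ge1/4$. For a small $c$, integration along a line gives $\Theta(\ac-c\delta,\delta)\ge\Theta(\ac+c\delta,0)$. The right-hand side stays bounded away from zero as $A'$ recedes to infinity.
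\end{proof}

\end{document}
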